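\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}

\title{A limit law and an exact threshold for the optimal packing of random items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the least number $\OPT_n$ of unit bins needed to pack $n$ i.i.d.\ items. For every law of the sizes we prove a limit theorem at the scale $\sqrt n$. The limit is the maximum of a Gaussian process, and we characterize when it is normal. For sizes uniform on an interval $[a,b]$, we determine exactly when $\OPT_n$ equals the total size rounded up with probability tending to one. In that case the expected wasted space tends to $1/2$.

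\noindent\emph{Keywords:} Stochastic bin packing -- Limit theorems -- Strong approximation -- Complete mixability -- Hypergraph matchings.

\noindent\emph{MSC Classification:} 60F05, 60C05, 90C27, 05C70.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}
Bin packing with independent random sizes is one of the basic models of probabilistic combinatorial optimization, see \cite{CL}. The optimal number of bins obeys a law of large numbers. This article is about what comes next: the law of the fluctuations, and the amount of space that an optimal packing must waste.

For sizes uniform on $[0,1]$, Kn\"odel \cite{Kn} and Lueker \cite{L82} showed that the expected waste is of order $\sqrt n$, with different constants in the upper and lower bounds. For general laws, Rhee and Talagrand \cite{RT87,RT89} obtained deviation bounds at the scale $\sqrt n$. For laws with finite support, Courcoubetis and Weber \cite{CW} proved that the expected waste is of order $n$, of order $\sqrt n$, or bounded.

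The main continuous examples are the uniform laws on intervals $[a,b]$. Lueker \cite{L83} found intervals with linear waste, and Rhee and Talagrand \cite{RT88} determined those with waste $o(n)$. When $a=0$ and $b<1$ the expected waste is bounded \cite{BJ,CCG}.

To our knowledge two questions have remained open. One is the limit law of the optimum for continuous sizes, even uniform ones. The other is how small the waste really is for the intervals where it is $o(n)$; for $a>0$ we know of no bound better than $O(\sqrt n)$. We answer the first question for all laws. For the second, we find all the intervals on which the trivial lower bound for the optimum is attained with probability tending to one.

\subsection{Setting}
Let $X_1,X_2,\dots$ be i.i.d.\ with law $\mu$ on $(0,1]$ and mean $m$. Let $\OPT_n$ be the least number of bins of capacity $1$ that can hold $X_1,\dots,X_n$. The \emph{slack} of a bin is $1$ minus its content. The total size and the waste are
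\[
S_n=X_1+\dots+X_n,\qquad W_n=\OPT_n-S_n .
\]
Clearly $\OPT_n\geq\lceil S_n\rceil$, with equality if and only if $W_n<1$. Better lower bounds come from the following functions, used in this context by Lueker \cite{L83}.

\begin{definition}
A nondecreasing function $f:[0,1]\to[0,1]$ is \emph{dual feasible} if $\sum_i f(x_i)\leq1$ for every finite list with $\sum_ix_i\leq1$. We write $\D$ for the set of these functions.
\end{definition}

The next result sharpens a bound of Karmarkar and Karp \cite{KK}.

\begin{theorem}[Hoberg, Rothvoss \cite{HR}]
Let $s\in(0,1]^n$. The least number of bins for the items $s_1,\dots,s_n$ exceeds the value of the Gilmore--Gomory linear program, that is, by duality,
\[
\max\Big\{\sum_i y_i:\ y\geq0,\ P\cdot y\leq1\text{ for all }P\in\mathbb Z_+^n\text{ with }P\cdot s\leq1\Big\},
\]
by at most $C\log(n+1)$, where $C$ is an absolute constant.
\end{theorem}

If $y$ is feasible, then $f(x)=\max\{P\cdot y:P\in\mathbb Z_+^n,\ P\cdot s\leq x\}$ is superadditive, belongs to $\D$ and satisfies $f(s_i)\geq y_i$. Conversely every $f\in\D$ gives the feasible point $y_i=f(s_i)$. Hence
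\begin{equation}\label{LP}
0\leq \OPT_n-\max_{f\in\D}\sum_{i=1}^nf(X_i)\leq C\log(n+1),
\end{equation}
and the maximum is attained at a superadditive function.

\subsection{Overview of the paper}
\noindent\textbf{Organization.} Section 2 fixes the notation and the conditions on intervals. The results are stated in Section 3 and the remaining questions in Section 4. Section 5 contains the proofs. Two deterministic lemmas and the quoted tools are in Section 6.

\smallskip
\noindent\textbf{About the assumptions.} The limit theorem requires nothing of $\mu$. The threshold theorem concerns uniform laws and involves two conditions, which together are necessary and sufficient.

\smallskip
\noindent\textbf{Method.} The limit theorem is a short consequence of (\ref{LP}), the quantile transform and the Brownian approximation of \cite{KMT}. Its last step is the directional differentiation of a maximum, as in stochastic programming \cite{Sh} and empirical optimal transport \cite{HKMS}.

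The threshold theorem is finer than the error in (\ref{LP}), so it needs a construction. We show that the uniform density, and its small smooth perturbations, can be decomposed into exactly full bins. A hypergraph matching then packs most items with slack $o(1/n)$ per bin. The rest is reduced in stages to a bounded number of items, which are absorbed by a reserve of bins. Absorption goes back to \cite{RRS}; we use the ideas of its iterative form \cite{GKLO} and of its lattice form \cite{Han}.

\section{Notation and assumptions}
\subsection{Notation}
Write $\mu(f)=\int f\,d\mu$. The set $\D$ is convex. By Helly's theorem it is sequentially compact for pointwise convergence. Define
\[
\lambda(\mu)=\max_{f\in\D}\mu(f),\qquad \D_\mu=\{f\in\D:\mu(f)=\lambda(\mu)\}.
\]
Since the identity is in $\D$, we have $\lambda(\mu)\geq m$. Given a standard Brownian bridge $\B$, put
\[
G(f)=-\int_0^1\B\big(\mu\{f\leq t\}\big)\,dt,\qquad Z_\mu=\max_{f\in\D_\mu}G(f),\qquad\kappa(\mu)=\E Z_\mu .
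\]
The process $G$ is centred Gaussian with covariance $\mathrm{Cov}(f(X_1),f'(X_1))$, and $|G(f)|\leq\|\B\|_\infty$. It is sequentially continuous on $\D$, because $f_k\to f$ pointwise implies $\mu\{f_k\leq t\}\to\mu\{f\leq t\}$ for almost every $t$.

An integrable function $g\geq0$ is called \emph{$k$-mixable} if $g=0$ or if there are random variables $Y_1,\dots,Y_k$, each with density $g/\int g$, such that $Y_1+\dots+Y_k=1$. Sums of $k$-mixable functions are $k$-mixable. Three criteria, $(M1)$--$(M3)$, are recalled in Section \ref{tools}.

\subsection{Assumptions}
When $\mu$ is uniform on $[a,b]$, with $0\leq a<b\leq1$, we have $m=(a+b)/2$. We write $w=b-a$ and define the integer $p\geq1$ and the numbers $\alpha,\beta,w_p$ by
\[
\alpha=\frac1{p+1}\leq m<\frac1p=\beta,\qquad w_p=2(\beta-\alpha)=\frac2{p(p+1)}.
\]
The two conditions are
\[
(U1)\quad a+b\leq\frac23,\qquad\qquad (U2)\quad w>w_p .
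\]
Condition $(U1)$ says that a full bin holds at least three items on average. It means that either $p\geq3$, or $p=2$ and $m=\alpha$. Condition $(U2)$ is the strict form of the inequality that appears in \cite{L83,RT88}.

\begin{example}
The interval $[0,b]$ satisfies both conditions if and only if $b\leq2/3$. The interval $[1/5,2/5]$ satisfies both. The intervals $[1/4,1/3]$ and $[1/4,5/12]$ satisfy $(U1)$ but not $(U2)$.
\end{example}

\section{Statement of the results}
\subsection{A limit law}
\begin{theorem}\label{limit}
For every law $\mu$ on $(0,1]$,
\[
\frac{\OPT_n-n\lambda(\mu)}{\sqrt n}\longrightarrow Z_\mu\quad\text{in law,}
\]
and all moments converge. If all elements of $\D_\mu$ agree $\mu$-a.e.\ with one function $f$, then $Z_\mu$ is centred normal with variance $\mathrm{Var}f(X_1)$. Otherwise $Z_\mu$ is not normal and $\kappa(\mu)>0$.
\end{theorem}

In particular $\E W_n=(\lambda(\mu)-m)n+\kappa(\mu)\sqrt n+o(\sqrt n)$. For symmetric laws the error is logarithmic.

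\begin{corollary}\label{sym}
Assume that $\mu$ is invariant under $x\mapsto1-x$. For each $n\geq2$ one can couple $\OPT_n$ and $Z_\mu$ so that, for all $r\geq1$,
\[
\big\|\OPT_n-n/2-\sqrt n\,Z_\mu\big\|_{L^r}\leq C_r\log n .
\]
If $\mu$ is uniform on $[0,1]$, then $Z_\mu$ is not normal and
\[
\E\,\OPT_n=\frac n2+\kappa\sqrt n+O(\log n),\qquad\kappa>0.
\]
Moreover, for $K\geq2$,
\[
\Big|\kappa-\E\max_{y\in\mathcal P_K}\sum_{i=1}^K(y_i-y_{i-1})\B(i/K)\Big|\leq C\sqrt{\frac{\log K}K},
\]
where $\mathcal P_K$ is the polytope of vectors $(y_0,\dots,y_K)\geq0$ such that $y_i+y_{K-i}=1$ and $y_i+y_j\leq y_{i+j}$ whenever $i+j\leq K$.
\end{corollary}

\subsection{An exact threshold}
Our main result is the following.

\begin{theorem}\label{main}
Let $\mu$ be uniform on $[a,b]$. If $(U1)$ and $(U2)$ hold, then
\[
\E\big(\OPT_n-\lceil S_n\rceil\big)\longrightarrow0 .
\]
Consequently $\Pb(\OPT_n=\lceil S_n\rceil)\to1$, the waste $W_n$ converges in law to the uniform distribution on $[0,1]$, and $\E W_n\to1/2$.

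If $(U1)$ or $(U2)$ fails, then $\limsup_n\Pb(\OPT_n=\lceil S_n\rceil)<1$.
\end{theorem}

This gives a continuous counterpart of the trichotomy of \cite{CW}. The first case below is due to Lueker \cite{L83}.

\begin{corollary}\label{tri}
Let $\mu$ be uniform on $[a,b]$ and assume $(U1)$.
\begin{enumerate}
\item If $m>\alpha$ and $w<w_p$, then $\E W_n/n$ has a positive limit.
\item If $m>\alpha$ and $w=w_p$, or if $m=\alpha$ and $w<w_p$, then $\E W_n/\sqrt n$ has a positive limit and the limit law of $\OPT_n$ is not normal.
\item If $w>w_p$, then $\E W_n\to1/2$.
\end{enumerate}
\end{corollary}

\section{Conclusion}
We have obtained the limit law of the optimum for all distributions, and the exact set of intervals for which the bound $\lceil S_n\rceil$ is asymptotically attained. Three points are not settled here. First, the constant $\kappa$ of Corollary \ref{sym} is given by finite linear programs with an error bound, but not in closed form. Second, Corollary \ref{tri} leaves out one interval for each $p\geq2$, namely $m=\alpha$ and $b=\beta$. For these we show that the bound $\lceil S_n\rceil$ fails with positive probability, but we do not find the order of the waste. Third, when $a+b>2/3$ Theorem \ref{limit} applies, but we do not list the intervals with bounded waste.

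\section{Proofs}
Below, $C$ is a constant that may change from line to line. In Sections \ref{nec} and \ref{suf} it may depend on $a$ and $b$.

\subsection{Proof of Theorem \ref{limit}}
Write $X_i=Q(U_i)$, where $Q$ is the quantile function of $\mu$ and the $U_i$ are uniform. Let $\mu_n$ be the empirical law of the $X_i$ and $\mathbb U_n$ the empirical process of the $U_i$. By \cite{KMT}, for each $n\geq2$ there is a coupling with $\B$ for which $R_n=\sqrt n\|\mathbb U_n-\B\|_\infty$ satisfies $\|R_n\|_{L^r}\leq C_r\log n$ for all $r$.

For $f\in\D$ the set $\{f\leq t\}$ is an initial interval. Hence $\sqrt n(\mu_n-\mu)\{f\leq t\}$ is the value or the left limit of $\mathbb U_n$ at $\mu\{f\leq t\}$. Integrating in $t$ gives
\begin{equation}\label{strong}
\sup_{f\in\D}\Big|\sum_{i=1}^nf(X_i)-n\mu(f)-\sqrt n\,G(f)\Big|\leq R_n .
\end{equation}
Put $Z(s)=\max_{f\in\D}\{G(f)-s(\lambda(\mu)-\mu(f))\}$. By (\ref{LP}) and (\ref{strong}),
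\[
\big|\OPT_n-n\lambda(\mu)-\sqrt n\,Z(\sqrt n)\big|\leq R_n+C\log n .
\]
We have $Z_\mu\leq Z(s)\leq\|\B\|_\infty$. A maximizer $f_s$ in $Z(s)$ satisfies $\lambda(\mu)-\mu(f_s)\leq2\|\B\|_\infty/s$, so every limit point of $f_s$ as $s\to\infty$ lies in $\D_\mu$. By continuity of $G$ we get $Z(s)\to Z_\mu$ almost surely, and by domination in every $L^r$. This proves the convergence statements.

If $\D_\mu$ reduces to one function modulo $\mu$, then $Z_\mu=G(f)$. Otherwise take $f_1,f_2\in\D_\mu$ that are not $\mu$-a.e.\ equal. They have the same mean, so $G(f_1)-G(f_2)$ has positive variance, and
\[
\kappa(\mu)\geq\E\max(G(f_1),G(f_2))>0.
\]
Let $v$ be the larger of the variances of $G(f_1)$ and $G(f_2)$. The midpoint $\bar f$ of $f_1,f_2$ lies in $\D_\mu$, and $G(\bar f)$ has variance $\bar v<v$. The upper tail of $Z_\mu$ is at least that of $\mathcal N(0,v)$, and its lower tail is at most that of $\mathcal N(0,\bar v)$. No normal law has both properties. \qed

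\subsection{Proof of Corollary \ref{sym}}
Since $f(x)+f(1-x)\leq1$ on $\D$, we have $\lambda(\mu)=1/2$. For a superadditive $f\in\D$ consider the usual symmetrization (see \cite{CN}):
\[
\tilde f=f\text{ on }[0,\tfrac12),\qquad\tilde f(\tfrac12)=\tfrac12,\qquad\tilde f(x)=1-f(1-x)\text{ for }x>\tfrac12 .
\]
It is nondecreasing and $\tilde f\geq f$. It is also dual feasible. Indeed, if a bin contains an item $x>1/2$, the other items contribute at most $f(1-x)$ by superadditivity; if it contains an item $1/2$, the others contribute at most $1/2$. As $\mu(\tilde f)=1/2$, the maximum in (\ref{LP}) can be restricted to $\D_\mu$. The coupling bound now follows from (\ref{strong}).

Let $\mu$ be uniform. Both the identity and $\one_{(1/2,1]}$ lie in $\D_\mu$, so $Z_\mu$ is not normal and $\kappa>0$. Any $f\in\D_\mu$ is dominated by its superadditive envelope, which is in $\D$, and then by the symmetrization of that envelope. Hence $f$ agrees a.e.\ with an element of $\D$ satisfying $f(x)+f(1-x)=1$. Such an element is superadditive, because $f(x)+f(y)+f(1-x-y)\leq1$. Its values at the points $i/K$ thus form a vector of $\mathcal P_K$.

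Conversely, the linear interpolation $f$ of $y\in\mathcal P_K$ is in $\D_\mu$. Indeed $f(x+x')-f(x)-f(x')$ is affine on the triangles cut out by the lines $x,x',x+x'\in K^{-1}\mathbb Z$, and it is nonnegative at their vertices.

In both directions, $-G(f)$ differs from $\sum_i(y_i-y_{i-1})\B(i/K)$ by at most the modulus of continuity of $\B$ at $1/K$. The expectation of this modulus is $O(\sqrt{\log K/K})$, and $-\B$ has the law of $\B$. \qed

\subsection{Necessity in Theorem \ref{main}, and Corollary \ref{tri}}\label{nec}
Since $|\E e^{2\pi ikX_1}|<1$ for every integer $k\neq0$,
\begin{equation}\label{frac}
\lceil S_n\rceil-S_n\text{ converges in law to the uniform distribution on }[0,1].
\end{equation}

\noindent\textbf{Failure of $(U1)$.} Fix $0<\delta<m-1/3$. With probability tending to one, every packing uses at least $(1/3+\delta)n$ bins. At most $n/3$ of them hold three items or more, so at least $\delta n$ hold one or two.

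Let $\varepsilon=\delta w/2$. The number of sets of one or two items with total size in $[1-\varepsilon/n,1]$ has mean at most $\delta n/4+O(1)$ and variance $O(n)$. So, with probability tending to one, at least $\delta n/2$ bins have slack larger than $\varepsilon/n$, and $W_n\geq\delta\varepsilon/2$. By (\ref{frac}),
\[
\limsup_n\Pb(\OPT_n=\lceil S_n\rceil)\leq1-\delta\varepsilon/2 .
\]

\noindent\textbf{Failure of $(U2)$.} Assume $(U1)$ and $w\leq w_p$. For $t>0$ consider the following function, of the type used in \cite{L83}:
\[
f_t(x)=\big(x+h_t(x)\big)_+,\qquad h_t(x)=\min\{\beta-x,\ t(x-\alpha)\}.
\]
It is dual feasible. If a bin contains $k$ items with $f_t>0$, their values sum to at most $k\beta\leq1$ when $k\leq p$, and to at most $1+t-tk\alpha\leq1$ when $k\geq p+1$. Therefore
\begin{equation}\label{low}
W_n\geq\sum_{i=1}^n\big(f_t(X_i)-X_i\big)\geq\sum_{i=1}^nh_t(X_i).
\end{equation}
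The two branches of $h_t$ meet at a point $s$, which runs over $(\alpha,\beta)$ as $t$ varies. If $s\in[a,b]$, then
\[
\int_a^bh_t=t\int_a^s(x-\alpha)\,dx+\int_s^b(\beta-x)\,dx .
\]

If $m>\alpha$ and $w<w_p$, choose $s$ strictly between $\max(a,2\alpha-a)$ and $\min(b,2\beta-b)$. Both terms are positive, so $\lambda(\mu)>m$.

If $m>\alpha$ and $w=w_p$, take $s=2\alpha-a=2\beta-b$. If $m=\alpha$ and $w<w_p$, then $b<\beta$ and we take $s=b$. In both cases $\mu(h_t)=0$. Also $\mu$ is a mixture of uniform laws centred at $\alpha$ or $\beta$, which are $(p+1)$-mixable or $p$-mixable by $(M1)$. Hence $\mu(f)\leq m$ for all $f\in\D$, and $\D_\mu$ contains both $f_t$ and the identity. They are not $\mu$-a.e.\ equal.

With Theorem \ref{limit} this proves items 1 and 2 of Corollary \ref{tri}. In these cases (\ref{low}) and the central limit theorem give $\liminf_n\Pb(W_n\geq1)\geq1/2$.

It remains to treat $m=\alpha$ and $b=\beta$. Take $t=n^{-1/2}$ in (\ref{low}). Then
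\[
W_n\geq n^{-1/2}\sum_{i=1}^n(X_i-\alpha)-\sum_{i=1}^n\big(n^{-1/2}-(b-X_i)\big)_+ .
\]
The first sum converges in law to $\mathcal N(0,w^2/12)$ and the second converges in probability to $1/(2w)$. So $\liminf_n\Pb(W_n\geq1)>0$. \qed

\subsection{Sufficiency in Theorem \ref{main}}\label{suf}
Assume $(U1)$ and $(U2)$. Item 3 of Corollary \ref{tri} is part of what we now prove.

\medskip
\noindent\textbf{Step 1: Exactly full bins}

\smallskip
By $(U2)$ we have $a<\alpha<\beta<b$. Put
\[
I=[a,2\alpha-a],\qquad J=[2\beta-b,b].
\]
If $m>\alpha$, then $p\geq3$, $I\cup J=[a,b]$, and $I\cap J$ has length $w-w_p>0$. If $m=\alpha$, then $I=[a,b]$, and $a<2\alpha-\beta<1/(p+2)$.

For $x\in I$ set $j(x)=p$, and for $x\in[a,b]\setminus I$ set $j(x)=p-1$. Then $j(x)\geq2$, and $y(x)=(1-x)/j(x)$ lies in the middle half of $I$ or of $J$. Fix $r_0>0$ such that these two middle halves are at distance at least $2r_0$ from $a$ and $b$. If $m=\alpha$, require the same of the point $1/(p+2)$.

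Let $\xi$ be a planar random vector whose density is smooth, rotation invariant and supported in the disc of radius $r_0$. Let $\psi$ be the density of its first coordinate. If $e_1,\dots,e_j$ are the $j$-th roots of unity, $j\geq2$, the numbers
\begin{equation}\label{slots}
y+\langle\xi,e_1\rangle,\ \dots,\ y+\langle\xi,e_j\rangle
\end{equation}
have sum $jy$, and each has density $\psi(\cdot-y)$.

A \emph{template} is a list of numbers, called \emph{slots}, possibly together with one item, whose total is exactly $1$. The template of an item $x$ consists of $x$ and the slots (\ref{slots}) with $j=j(x)$ and $y=y(x)$. The next lemma, proved in Section \ref{aux}, shows that what remains of the uniform density after filling such slots can still be arranged in full bins.

\begin{lemma}\label{stable}
There are $\varepsilon_0>0$ and $C$ with the following property. Let $\varphi\in C^2([a,b])$ vanish at $a$ and $b$ and satisfy $\|\varphi\|_{C^2}\leq\varepsilon_0$. If $m=\alpha$, assume also that $\int(x-\alpha)\varphi\,dx\geq0$. Then
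\[
(1-\varphi)\one_{[a,b]}=\sum_{k=3}^{p+2}g_k\quad\text{a.e.},
\]
where each $g_k$ is $k$-mixable and has total variation at most $C$ on $\mathbb R$.
\end{lemma}

\noindent\textbf{Step 2: Packing almost all items}

\smallskip
Put $\sigma=N^{-5/4}$. Call a list \emph{spread} if no interval of length $\sigma$ contains more than $100$ of its terms. A list of at most $N$ independent variables with densities bounded by $N^{1/100}$ fails to be spread with probability at most
\begin{equation}\label{spread}
N^{101}(N^{1/100}\sigma)^{100}=N^{-23}.
\end{equation}

\begin{lemma}\label{nibble}
Let $c=1/2000$. There is $\varepsilon_1\in(0,1/2)$ such that the following holds for large $N$. Let $x_1,\dots,x_M\in[a,b]$ be a spread list with $M\leq\varepsilon_1N$. If $m=\alpha$, assume that $\sum_i(x_i-\alpha)\leq0$. Add $N$ independent items of law $\mu$. With probability at least $1-N^{-10}$, all but $N^{1-c}$ of the $M+N$ items can be packed in bins of slack at most $\sigma$.
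\end{lemma}

\begin{proof}
\emph{1. Templates.} Draw independent templates for $x_1,\dots,x_M$. Their slots have total intensity $(N/w)\varphi$, where
\[
\varphi=\frac wN\sum_{i=1}^Mj(x_i)\,\psi(\cdot-y(x_i)).
\]
For $\varepsilon_1$ small we have $\|\varphi\|_{C^2}\leq\varepsilon_0$. If $m=\alpha$, then $\int(x-\alpha)\varphi\,dx=(w/N)\sum_i(\alpha-x_i)\geq0$. So Lemma \ref{stable} applies.

For each $k$ draw $\lfloor N(wk)^{-1}\int g_k\rfloor$ further independent templates, each made of $k$ slots of density $g_k/\int g_k$ and no item. The total intensity of all slots is now $(N/w)\one_{[a,b]}$, up to $O(1)$ in $L^1$. There are at most $N$ templates.

\emph{2. Virtual items.} Cut $\mathbb R$ into cells of length $\tau=w/\lceil N^{1/500}\rceil$, with $a$ and $b$ among the endpoints. Put $\eta=\tau\lceil\tau^{-1/2}\rceil$. Then $\tau/\eta\leq\eta$, and $\eta$ is of order $N^{-1/1000}$.

Given the templates, replace the slots by independent \emph{virtual items}. Each of the last two slots of a template is replaced by a uniform variable on $[u-\eta,u+\eta]$, where $u$ is the left endpoint of the cell of the slot. Every other slot is replaced by a uniform variable on its own cell.

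These operations change an intensity $g$ by at most $\eta\,\mathrm{TV}(g)+(\tau/\eta)\|g\|_1$ in $L^1$. Hence the virtual items have intensity $(N/w)\one_{[a,b]}$ up to $C\eta N$ in $L^1$. By Hoeffding's inequality, outside an event of probability at most $N^{-20}$, the numbers of virtual items and of new items in each cell are within $N^{2/3}$ of their means.

Given the templates and all cell labels, both kinds of items are independent and uniform in their cells. We can therefore couple them by identifying as many as possible in each cell. Outside the above event, at most $C\eta N$ items of either kind are not identified. Since a bin will hold at most $p+2$ items, it is enough to pack all but $C\eta N$ of the virtual items and of the $x_i$.

\emph{3. A hypergraph.} Condition on the templates. Group them according to the endpoints $(u,u')$ attached to their last two slots. There are at most $C\tau^{-2}$ groups. We discard those with fewer than $N^{0.99}$ templates, which loses at most $C\eta N$ items.

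Consider a group of $q\geq N^{0.99}$ templates. In the $i$-th one, let $y_i,z_i$ be the last two virtual items, and let $s_i$ be the sum of everything else. Then
\[
|s_i+u+u'-1|\leq(p+2)\tau .
\]
The $y_i$ are i.i.d.\ uniform on $[u-\eta,u+\eta]$, the $z_i$ are i.i.d.\ uniform on $[u'-\eta,u'+\eta]$, and the three lists are independent.

Each $s_i$ either is one of the given items or contains a virtual item. Those of the second kind are independent with densities at most $1/\tau$. By (\ref{spread}), outside probability $3N^{-23}$, no interval of length $\sigma$ contains more than $200$ terms of any one of the three lists.

Define a tripartite hypergraph whose edges are the triples $(i,j,l)$ with
\[
1-\sigma\leq s_i+y_j+z_l\leq1 .
\]
On the event just described, any two vertices lie in at most $200$ edges. Put
\[
\Delta_0=\frac{q^2\sigma}{2\eta}\geq N^{0.73}.
\]
Given the lists $s$ and $y$, the degree of a vertex $s_i$ or $y_j$ is a sum over $l$ of independent variables. These take values in $[0,200]$ when the two lists satisfy the above bound, and the mean of the sum is at most $\Delta_0$. The same holds for a vertex $z_l$, given $s$ and $z$. Moreover the mean degree of $y_j$ is exactly $\Delta_0$ if $|y_j-u|\leq\eta-(p+3)\tau$.

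By Bernstein's inequality, outside a further probability $N^{-20}$, all degrees are at most $\Delta=(1+N^{-1/10})\Delta_0$, and at least $(1-C\eta)q$ of the $y_j$ have degree at least $(1-N^{-1/10})\Delta_0$. So there are at least $(1-C\eta)q\Delta$ edges.

By $(H)$ in Section \ref{tools}, the edges split into at most $\Delta+\Delta^{9/10}$ matchings. One of them has at least $(1-C\eta)q$ edges, and each edge is a bin of slack at most $\sigma$. We conclude by summing over the groups, since $C\eta N\leq N^{1-c}$ for large $N$.
\end{proof}

\noindent\textbf{Step 3: Reducing the leftover}

\smallskip
The items left over by Lemma \ref{nibble} are arbitrary and need not be spread at the next scale. We first exchange them for random ones. Put
\[
\gamma=c/3,\qquad M=\lceil\ell^{1+\gamma}\rceil,\qquad N=\lceil M/\varepsilon_1\rceil,\qquad T(\ell)=M+N.
\]

\begin{lemma}\label{reduce}
Let $\ell$ be large. Take any list of at most $\ell$ old items in $[a,b]$, and add $T(\ell)$ independent new items of law $\mu$. With probability at least $1-\ell^{-4}$, all the old items and all but $\ell^{1-\gamma}$ of the new ones can be packed with total slack at most $\ell^{-\gamma/3}$.
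\end{lemma}

\begin{proof}
Call the first $M$ new items the pool. Draw independent templates for the old items. If $m=\alpha$, add $\lceil3\ell/\alpha\rceil$ independent templates of the form (\ref{slots}) with $j=p$, $y=\beta$ and no item. All slots have bounded densities and are at distance at least $r_0$ from $a$ and $b$.

Cut $\mathbb R$ into cells of length $\rho=\ell^{-1-\gamma/2}$. By Chernoff's bound, outside probability $\ell^{-5}$, every cell inside $[a,b]$ contains at least $\ell^{\gamma/2}/2$ items of the pool, and no cell contains more than $p\log\ell$ slots. We can then fill each slot with a different pool item, taken from the cell just to its left. This packs all the old items, with total slack at most $C\ell\rho=C\ell^{-\gamma/2}$.

By (\ref{spread}), outside probability $N^{-23}$ the pool is spread, and hence so is its unused part.

Suppose that $m=\alpha$, and consider the sum of $x-\alpha$ over a set of items. Over the old items it is at most $\ell$. Over the pool it is at most $\ell$, outside probability $\exp(-2\ell^2/M)$. Over a bin of $p+1$ items it is minus the slack, and over a bin of $p$ items it is $\alpha$ minus the slack. Over the unused part of the pool it is therefore at most $2\ell+1-3\ell\leq0$.

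So Lemma \ref{nibble} applies to the unused part of the pool and the last $N$ new items. It adds a slack of at most $2N^{-1/4}$ and leaves at most $N^{1-c}$ items. Since $(1+\gamma)(1-c)<1-\gamma$, the lemma follows.
\end{proof}

\noindent\textbf{Step 4: The last items}

\smallskip
Let $\Lambda_K=(a,b]\cap K^{-1}\mathbb Z$. A \emph{grid bin} is a finite multiset of points of $\Lambda_K$ with sum $1$. The following lemma is proved in Section \ref{aux}.

\begin{lemma}\label{lattice}
Let the integer $K$ be large enough. For every finite multiset $V$ of points of $\Lambda_K$, there is a finite family of grid bins whose points, together with those of $V$, can be repacked with total slack less than $1$.
\end{lemma}

\noindent\textbf{Step 5: Conclusion}

\smallskip
Fix $\zeta\in(0,1)$. We choose a large constant $L$, then a large constant $K$, and then let $n\to\infty$. There are finitely many multisets $V$ of at most $L$ points of $\Lambda_K$. Let $\mathcal R$ be the union, with multiplicities, of the families that Lemma \ref{lattice} gives for them. It does not depend on $n$.

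Set $\ell_0=2n^{1-c}$ and $\ell_{i+1}=\ell_i^{1-\gamma}$. Let $i_*$ be the first index with $\ell_{i_*}\leq L$. For $L$ large, $\ell_{i+1}\leq\ell_i/2$ for $i<i_*$. Set aside disjoint groups of $T(\ell_i)$ items for $i<i_*$. Together they contain $O(\ell_0^{1+\gamma})=o(n)$ items. The other items form the main group.

Apply Lemma \ref{nibble} to the main group, with an empty initial list. Then choose, for each point $x$ of each bin of $\mathcal R$, a different item of the main group in $[x-n^{-1/2},x]$. Both operations succeed outside probability $O(n^{-10})$.

We pack the chosen items according to $\mathcal R$, after dissolving the bins that contained them. This releases $O(1)$ other items. At most $\ell_0$ items of the main group are now unpacked, and the total slack is $o(1)$.

Next apply Lemma \ref{reduce} successively for $\ell_0,\dots,\ell_{i_*-1}$, each time conditionally on the past. If all stages succeed, they add a slack of at most $CL^{-\gamma/3}$. They leave at most $L$ items, all from the last group, and this group has at most $CL^4$ items. Outside probability $CL^4/K$ none of its items exceeds $b-1/K$.

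In that case we round the leftover items up to points of $\Lambda_K$, which costs at most $L/K$. We then repack them with the appropriate bins of $\mathcal R$, as in Lemma \ref{lattice}. Every item is at most the grid point that it stands for, so the packing is valid. On the event $\mathcal G$ where everything succeeds,
\[
W_n\leq1+CL^{-\gamma/3}+L/K+o(1)\leq1+\zeta .
\]

At the first failure, we put each unpacked item in a bin of its own. A failure at stage $i$ has probability at most $\ell_i^{-4}$ and gives $W_n\leq C\ell_i^2$. Hence
\[
\E[W_n\one_{\mathcal G^c}]\leq O(n^{-9})+C\sum_{i<i_*}\ell_i^{-2}+\frac{CL^5}K\leq\zeta
\]
for our choice of $L$ and $K$ and for large $n$.

On $\mathcal G$ the integer $\OPT_n-\lceil S_n\rceil$ is $0$ or $1$, and it can be $1$ only if $\lceil S_n\rceil-S_n\leq\zeta$. By (\ref{frac}),
\[
\limsup_n\E\big(\OPT_n-\lceil S_n\rceil\big)\leq2\zeta .
\]
As $\zeta$ is arbitrary, the first claim of Theorem \ref{main} is proved. Its stated consequences follow from (\ref{frac}). \qed

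\section{Appendix}
\subsection{Proofs of the deterministic lemmas}\label{aux}
\subsubsection{Proof of Lemma \ref{stable}}
We begin with an interval $E=[1/k-A,1/k+A]$, where $k\geq3$. Let $\phi\in C^2(E)$ vanish at the endpoints and satisfy $|\phi''|\leq A^{-2}$ and $\int(x-1/k)\phi\,dx=0$. We claim that
\begin{equation}\label{block}
(1-\phi)\one_E\ \text{ is $k$-mixable.}
\end{equation}
With $u=(x-1/k)/A$, write
\[
1-\phi=\frac{1+u^2}2+\Big(\frac{1-u^2}2-\phi\Big).
\]
The first term is $k$-mixable by $(M1)$. The second is concave, vanishes at the endpoints and has barycentre $1/k$, so it is $k$-mixable by $(M3)$. This proves (\ref{block}).

\smallskip
\noindent\textbf{Case $m=\alpha$.} The function $\psi_0=\psi(\cdot-1/(p+2))$ is $(p+2)$-mixable by (\ref{slots}), and $\int(x-\alpha)\psi_0\,dx<0$. So there is $\nu\in[0,C\varepsilon_0]$ with $\int(x-\alpha)(\varphi+\nu\psi_0)\,dx=0$. Take
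\[
g_{p+2}=\nu\psi_0,\qquad g_{p+1}=(1-\varphi-\nu\psi_0)\one_{[a,b]},
\]
and apply (\ref{block}) with $k=p+1\geq3$.

\smallskip
\noindent\textbf{Case $m>\alpha$.} Here $p\geq3$. Put $A=\alpha-a$ and $B=b-\beta$, and let $O=I\cap J=[\beta-B,\alpha+A]$. We first show that, for some $\varepsilon>0$, the function $\one_{[a,b]}-\varepsilon\one_O$ is the sum of a $(p+1)$-mixable and a $p$-mixable step function.

Let
\[
t_*=\min\Big\{\frac32,\frac{\beta-a}B,\frac{b-\alpha}A\Big\}>1 .
\]
For $t\in[1,t_*]$ put $r=\beta-tB$ and $s=\alpha+tA$. Then $a\leq r\leq\beta-B<\alpha+A\leq s\leq b$. Define
\begin{align*}
g^-&=(1-\theta)\one_{[a,r]}+\theta\one_{[a,s]}-\varepsilon\one_{[\beta-B,s]},\\
g^+&=(1-\theta)\one_{[r,b]}+\theta\one_{[s,b]}+\varepsilon\one_{[\alpha+A,s]}.
\end{align*}
Their sum is $\one_{[a,b]}-\varepsilon\one_O$ a.e. If $\varepsilon<\theta<1$, then $g^-$ is positive and nonincreasing on $[a,s]$, and $g^+$ is positive and nondecreasing on $[r,b]$.

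We want their barycentres to be $\alpha$ and $\beta$. Uniformly in $t$ and $\theta$,
\begin{align*}
2\int(x-\alpha)g^-dx&=\theta v_1-(1-\theta)u_1+O(\varepsilon),\\
2\int(x-\beta)g^+dx&=\theta u_2-(1-\theta)v_2+O(\varepsilon),
\end{align*}
where the error terms are continuous in $t$ and do not depend on $\theta$, and
\begin{align*}
u_1&=A^2-(r-\alpha)^2,&v_1&=(t^2-1)A^2,\\
u_2&=B^2-(s-\beta)^2,&v_2&=(t^2-1)B^2.
\end{align*}
For $t<t_*$ we have $0<u_1\leq A^2$ and $0<u_2\leq B^2$.

The function $u_1u_2-v_1v_2$ is positive at $t=1$. It is negative at $t_*$, because there either $u_1u_2=0$ or $v_1v_2=\frac{25}{16}A^2B^2$. Choose $1<t_1<t_2<t_*$ at which it has these two signs.

On $[t_1,t_2]$ the first integral vanishes for $\theta=u_1/(u_1+v_1)+O(\varepsilon)$. This value lies in $(\varepsilon,1)$ when $\varepsilon$ is small. The second line then equals
\[
\frac{u_1u_2-v_1v_2}{u_1+v_1}+O(\varepsilon),
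\]
which changes sign on $[t_1,t_2]$ and therefore vanishes at some $t$.

We fix such $\varepsilon,\theta,t$. Since $1+t\leq5/2<p$, we have $s-a\leq(p+1)A$ and $b-r\leq pB$. By $(M2)$, $g^-$ is $(p+1)$-mixable and $g^+$ is $p$-mixable.

Now write $(1+\varepsilon)\varphi=\varepsilon(\phi_1+\phi_2)$, where $\phi_1$ is supported in $I$, $\phi_2$ is supported in $J$, each vanishes at the endpoints of its interval, and
\[
\int(x-\alpha)\phi_1\,dx=\int(x-\beta)\phi_2\,dx=0,\qquad\|\phi_i\|_{C^2}\leq C\varepsilon_0 .
\]
To do so, split $\varphi$ with a smooth cutoff that varies only inside $O$. Then transfer from one piece to the other a combination of two fixed smooth functions supported inside $O$. This can fix both moments, because $x-\alpha$ and $x-\beta$ are linearly independent on $O$.

Since $\one_I+\one_J=\one_{[a,b]}+\one_O$, we obtain
\[
(1+\varepsilon)(1-\varphi)\one_{[a,b]}=\big[g^-+\varepsilon(1-\phi_1)\one_I\big]+\big[g^++\varepsilon(1-\phi_2)\one_J\big].
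\]
For $\varepsilon_0$ small, (\ref{block}) shows that the brackets are $(p+1)$-mixable and $p$-mixable. In both cases the bound on the total variations is clear from the formulas. \qed

\subsubsection{Proof of Lemma \ref{lattice}}
Identify the point $i/K\in\Lambda_K$ with the integer $i$, and multisets with vectors of $\mathbb Z^{\Lambda_K}$. Let $(\delta_i)$ be the standard basis and $d_i=\delta_{i+1}-\delta_i$. Let $\Gamma$ be the subgroup generated by the grid bins, and write $\equiv$ for congruence modulo $\Gamma$.

Suppose that $i$ and $i+1$ are grid points and $i/K\in I$. Let $u$ be an integer with $|u/K-y(i/K)|\leq r_0$. For large $K$, the integer $K-i-u$ is a sum of $p-1\geq1$ grid points, taken as equal as possible. Completing both $\{i,u\}$ and $\{i+1,u-1\}$ with these points gives two grid bins, whence $d_i\equiv d_{u-1}$.

The ranges of $u$ for consecutive values of $i$ overlap. So all the $d_i$ with $i/K\in I$ are congruent. If $m>\alpha$, the same argument with bins of $p\geq3$ points applies on $J$, and $I\cap J$ has positive length. Thus all the $d_i$ are congruent to one vector $d$, and $\delta_i\equiv e+id$ for some vector $e$.

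Since $\alpha$ and $\beta$ lie in $(a,b)$, there are grid bins with $p+1$ points and with $p$ points. Hence $(p+1)e+Kd\equiv pe+Kd\equiv0$, so that $e\equiv0$ and $Kd\equiv0$. It follows that $\Gamma$ contains every vector $v$ for which $\sum_iiv_i$ is divisible by $K$.

Let $r\in\{0,\dots,K-1\}$ be such that $r+\sum_iiV_i$ is divisible by $K$. Fix an integer $q$ with $(1-2/q)\alpha>a$, and write $r=r_1+\dots+r_q$ with integers $0\leq r_l\leq\lceil K/q\rceil$. For large $K$, each $K-r_l$ is a sum of $p+1$ grid points, taken as equal as possible. These form $q$ bins of total slack $r/K<1$. Let $U$ be the multiset of their points.

Then $V-U\in\Gamma$, so $V-U=P^+-P^-$, where $P^+$ and $P^-$ are sums of grid bins. The identity $V+P^-=U+P^+$ is the required repacking. \qed

\subsection{Results quoted in the proofs}\label{tools}
\begin{itemize}
\item[$(M1)$] Let $k\geq2$ and $u=(x-1/k)/A$. The functions $\one_{|u|\leq1}$ and $(1+u^2)\one_{|u|\leq1}$ are $k$-mixable. Indeed, up to constants, $1$ and $1+u^2$ are the marginals of the planar densities $(1-|z|^2)^{-1/2}$ and $|z|^2(1-|z|^2)^{-1/2}$ on the unit disc, so the construction (\ref{slots}) applies.
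\item[$(M2)$] (Wang and Wang \cite{WW}.) A monotone density on $[r,s]$ with mean $1/k$ is $k$-mixable if it is nonincreasing and $1/k\geq r+(s-r)/k$, or if it is nondecreasing and $1/k\leq s-(s-r)/k$.
\item[$(M3)$] (Puccetti, Wang and Wang \cite{PWW}.) For $k\geq3$, a concave density on a bounded interval with mean $1/k$ is $k$-mixable.
\item[$(H)$] (A special case of the theorem of Molloy and Reed \cite{MR}.) Let $\Delta$ be large enough. Suppose that in a $3$-uniform hypergraph every vertex lies in at most $\Delta$ edges and every pair of vertices in at most $200$ edges. Then the edges can be partitioned into at most $\Delta+\Delta^{9/10}$ matchings.
\end{itemize}

\end{document}
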